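\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\AP}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Self-similar flows on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A number $s$ is a scale of self-similarity of a measure preserving flow $(\varphi_t)$ if the flows $(\varphi_{st})$ and $(\varphi_t)$ are isomorphic. We determine which groups of scales occur for smooth, ergodic, area preserving flows without fixed points on the two-torus. An irrational scale forces the flow to be smoothly conjugate to a linear flow with quadratic slope. On the other hand, every subgroup of $\Q^*$ is the group of scales of a weakly mixing real-analytic flow. This answers, for flows without fixed points, two questions of Fr\k{a}czek, Ku{\l}aga-Przymus and Lema\'nczyk.
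\end{abstract}

\maketitle

\section{Introduction}

From a measure preserving flow $\varphi=(\varphi_t)$ one obtains another by running it $s$ times faster. The numbers $s\neq0$ for which the two flows are isomorphic form a multiplicative group $I(\varphi)$, whose elements are the scales of self-similarity of $\varphi$. The classical examples come from hyperbolic dynamics. The geodesic flow rescales the horocycle flow by any positive number, and a hyperbolic automorphism of the two-torus rescales the linear flow in its unstable direction by a quadratic unit.

\medskip

A systematic study of $I(\varphi)$ was undertaken by Fr\k{a}czek and Lema\'nczyk \cite{FL}. Abstract flows are very flexible in this respect: every countable subgroup of $\R^*$ is a group of scales \cite{DR}. For smooth area preserving flows on surfaces most results go in the opposite direction. Flows without self-similarities exist in every genus at least two \cite{Ku}, and disjointness of rescalings for flows with saddles is studied in \cite{BK,BU}.

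The oldest family of such flows consists of those on the two-torus with no fixed points. They are time changes of linear flows, and are conjugate to linear flows when the slope is Diophantine \cite{Ko}. For Liouville slopes they may be weakly mixing \cite{Sh,Fa} or have mixed spectrum \cite{FKW}. They may also be isomorphic to linear flows on solenoids \cite{GP}, which gives examples with discrete spectrum whose group of scales is generated by $-1$ and a set of primes.

The work closest to ours is that of Fr\k{a}czek, Ku{\l}aga-Przymus and Lema\'nczyk \cite[Section 6.2]{FKL}. They construct a weakly mixing analytic flow in this family with no rational scale other than $1$. They leave open whether an irrational number can be a scale of an analytic area preserving flow on the torus, and whether a smooth flow on the torus can be free of self-similarities. For linear flows both questions are elementary, so the issue is what happens for the others.

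\medskip

In this paper we classify the groups $I(\varphi)$ for all ergodic $C^\infty$ area preserving flows without fixed points on the two-torus. They are exactly the subgroups of $\Q^*$ and the unit groups of orders in real quadratic fields (Corollary \ref{cor:class}). Flows with fixed points are not considered.

Section \ref{sec:prelim} contains the preliminaries. There we observe that a long arithmetic progression of rigidity times provides a good rational approximation of every scale.

In Section \ref{sec:cases} we prove that an irrational scale occurs only for flows that are smoothly conjugate to a linear flow with quadratic slope (Theorem \ref{thm:rational} and Corollary \ref{cor:irrational}). In particular, a weakly mixing flow has only rational scales. The difficulty is to exclude Liouville numbers. Each very good convergent of the slope yields a rational approximation of the scale, and we show that two consecutive approximations eventually coincide.

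In Section \ref{sec:solenoid} we associate with each subgroup $\Gamma$ of $\Q^*$ a family of weakly mixing flows on solenoids, whose rational scales are the elements of $\Gamma$.

In Section \ref{sec:analytic} we realize one of them on the torus by the method of Anosov and Katok \cite{AK}. This gives a weakly mixing real-analytic flow with $I(\varphi)=\Gamma$ (Theorem \ref{thm:realization}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Flows on the torus}

We set $\T=\R/\Z$ and $e(u)=\exp(2\pi iu)$. On $\T$ and $\T^2$, the distance to $0$ is written $|\cdot|$ and the Lebesgue measure is written $\Leb$. The representative of $u\in\T$ in $[0,1)$ is $\{u\}$.

\begin{definition}
Let $\varphi$ be a measure preserving flow on a standard probability space. A number $s\neq0$ is a \emph{scale} of $\varphi$ if there is an invertible measure preserving map $S$ such that, for every $t$, $S\circ\varphi_t=\varphi_{st}\circ S$ almost everywhere. The group of scales is denoted by $I(\varphi)$.
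\end{definition}

By a \emph{smooth torus flow} we mean the flow of a nowhere vanishing $C^\infty$ vector field on $\T^2$ that preserves a probability measure $\mu$ with positive $C^\infty$ density, and is ergodic for $\mu$.

By a theorem of Kolmogorov (see \cite{Ko} and \cite[Chapter 16]{CFS}), a $C^\infty$ change of coordinates turns the orbits of such a flow into parallel lines. Multiplying the vector field by a constant does not affect $I(\varphi)$. Hence we may assume that the vector field is $\omega/\rho$, where
$$
\omega=(1,\alpha),\qquad \rho\in C^\infty(\T^2),\qquad \rho>0,\qquad \int\rho\,dx=1 .
$$
The \emph{slope} $\alpha$ is irrational by ergodicity, and can be taken in $(0,1)$. The only invariant probability measure is $\mu=\rho\,dx$, and
\begin{equation}\label{eq:time}
\varphi_tx=x+u\omega,\qquad\text{where}\quad t=\int_0^u\rho(x+v\omega)\,dv .
\end{equation}

Until the end of Section \ref{sec:cases} the flow $\varphi$ has this form. The letters $C$ and $c$ stand for positive constants that depend only on $\varphi$ and on the scale under consideration. We have $|\varphi_tx-x|\le C|t|$, and we fix $t_0\in(0,1)$ and $c_0>0$ such that
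\begin{equation}\label{eq:move}
|\varphi_tx-x|\ge c_0\qquad\text{for all }x\in\T^2\text{ and }t_0/2\le|t|\le t_0 .
\end{equation}

The following change of variables is classical.

\begin{lemma}\label{lem:straight}
Let $G\in C^\infty(\T^2)$ be such that $\rho'=1+\omega\cdot\nabla G$ is positive. Then $h(x)=x+G(x)\omega$ is a diffeomorphism of $\T^2$ with Jacobian $\rho'$, and
$$
h(x+u\omega)=h(x)+\Big(\int_0^u\rho'(x+v\omega)\,dv\Big)\omega .
$$
\end{lemma}

\begin{proof}
The determinant of $\mathrm{Id}+\omega\otimes\nabla G$ is $\rho'$. Thus $h$ is a covering homotopic to the identity, hence a diffeomorphism. The formula follows by integrating $\omega\cdot\nabla G$ along the segment.
\end{proof}

\subsection{Rigid sets of times}

Set
$$
d(t)=\int|\varphi_tx-x|\,d\mu(x).
$$
This function is even and subadditive. We say that a sequence $(E_n)$ of subsets of $\R$, indexed by an infinite set of positive integers, is \emph{rigid} if $\sup_{t\in E_n}d(t)\to0$.

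\begin{lemma}\label{lem:rigid}
If $(E_n)$ is rigid and $s\in I(\varphi)$, then $(sE_n)$ is rigid.
\end{lemma}

\begin{proof}
Let $U_tf=f\circ\varphi_t$ on $L^2(\mu)$. Then $d(t_n)\to0$ if and only if $U_{t_n}\to\mathrm{Id}$ strongly. One implication follows from the density of the continuous functions, and the other by considering $e(x_1)$ and $e(x_2)$. The operators $U_{st}$ and $U_t$ are conjugate by a unitary operator that does not depend on $t$, which gives the result.
\end{proof}

For $P,K>0$ we write $\AP(P,K)=\{jP: j\in\Z,\ |j|\le K\}$.

\begin{lemma}\label{lem:approx}
Let $s\in I(\varphi)$. Suppose that $P_n\ge1$, that $K_n/P_n\to\infty$ and that $(\AP(P_n,K_n))$ is rigid. Then, for all large $n$, there are integers $a$ and $b$ with
$$
1\le b\le CP_n\qquad\text{and}\qquad \Big|s-\frac ab\Big|\le\frac{C}{K_nP_n}.
$$
\end{lemma}

\begin{proof}
We drop the index $n$. Dirichlet's theorem provides $a$ and $1\le b\le CP$ such that $\tau=(bs-a)P$ satisfies $|\tau|\le t_0/2$. Let $J$ be the integer part of $K/\max(b,|a|)$. As $|a|\le Cb$ and $K/P\to\infty$, we have $J\ge cK/b$.

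For $0\le j\le J$, the time $j\tau$ lies in $s\AP(P,K)+\AP(P,K)$. By Lemma \ref{lem:rigid}, $d(j\tau)<c_0$ for all these $j$ once $n$ is large. So, by \eqref{eq:move}, none of the numbers $j|\tau|$ lies in $[t_0/2,t_0]$. They increase by steps of at most $t_0/2$, hence $J|\tau|<t_0/2$. Thus $|\tau|\le Cb/K$, and it remains to divide by $bP$.
\end{proof}

\section{Diophantine and Liouville cases}\label{sec:cases}

Let $p_n/q_n$ be the convergents of $\alpha$ and let $\eps_n=q_n\alpha-p_n$. We recall that
\begin{equation}\label{eq:cf}
\frac1{2q_{n+1}}<|\eps_n|<\frac1{q_{n+1}},\qquad
|k_1+k_2\alpha|\ge|\eps_n|\quad\text{if }k\in\Z^2,\ 0<|k_2|<q_{n+1}.
\end{equation}
We call $n$ a \emph{Liouville index} if $q_{n+1}>q_n^{40}$. The two cases below are distinguished by whether there are finitely or infinitely many such indices.

\subsection{Diophantine case: the linear flows}

\begin{proposition}\label{prop:linear}
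If there are finitely many Liouville indices, then $\varphi$ is $C^\infty$ conjugate to the linear flow $x\mapsto x+t\omega$.

For any irrational $\alpha$, the group of scales of this linear flow is $\{\pm1\}$ unless $\alpha$ is quadratic. In that case it is the unit group of the order $\{s:s\Lambda\subset\Lambda\}$ of $\Q(\alpha)$, where $\Lambda=\Z+\alpha\Z$.
\end{proposition}

\begin{proof}
Under the first hypothesis, \eqref{eq:cf} gives $|k\cdot\omega|\ge c|k|^{-40}$ for all nonzero $k\in\Z^2$. So the equation $\rho=1+\omega\cdot\nabla G$ has a $C^\infty$ solution, and Lemma \ref{lem:straight} provides the conjugacy.

The linear flow has discrete spectrum with group of eigenvalues $\Lambda$. By the Halmos--von Neumann theorem, its scales are the numbers $s$ with $s\Lambda=\Lambda$. The only rational ones are $\pm1$. If $s$ is an irrational one, then $s=a+b\alpha$ with $b\ne0$, and $s\alpha\in\Lambda$ shows that $\alpha$ is quadratic.
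\end{proof}

\subsection{Liouville case: two approximations of the flow}

We now assume that there are infinitely many Liouville indices. In what follows, $n$ is a Liouville index and $m$ is the next one, so that $q_m\ge q_{n+1}$. Asymptotic notation refers to $n\to\infty$ and is uniform in all other variables. We set
$$
q=q_n,\qquad\eps=\eps_n,\qquad L=|\eps|^{-2/5},\qquad w=(-p_n,q_n),
$$
and we define $\theta:\T^2\to\T$ by $\theta(x)=w\cdot x$. Note that $w\cdot\omega=\eps$ and $L>q_{n+1}^{2/5}>q^{16}$.

We first isolate the resonant part of $\rho$, as is customary for these flows (see for instance \cite{FKW,FW}).

\begin{lemma}\label{lem:split}
One can write $\rho=1+\omega\cdot\nabla g+r\circ\theta+\rho_*$, where $g$ and $r$ are real trigonometric polynomials on $\T^2$ and $\T$ with zero mean, and
$$
\|g\|_{C^1}\le Cq,\qquad \|r\|_{C^1}\le Cq^{-20},\qquad\|\rho_*\|_\infty\le Cq_m^{-20}.
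$$
\end{lemma}

\begin{proof}
In the Fourier series of $\rho-1$, let $\rho_*$ collect the frequencies with $|k|\ge q_m$, and let $r\circ\theta$ collect the frequencies $k\in\Z w$ with $|k|<q_m$. The last two estimates follow from the smoothness of $\rho$, since $|w|\ge q$. The remaining terms define $g$. To bound it, it suffices to show that
$$
|k\cdot\omega|^{-1}\le 2q+4|k|^{40}\qquad\text{if }|k|<q_m\text{ and }k\notin\Z w .
$$
If $|k_2|\le q_{n+1}/2$, then $q\,k\cdot\omega=(k_1q_n+k_2p_n)+k_2\eps$ is within $1/2$ of a nonzero integer, so $|k\cdot\omega|\ge1/(2q)$. If $q_{n+1}/2<|k_2|<q_{n+1}$, then \eqref{eq:cf} gives $|k\cdot\omega|\ge1/(4|k_2|)$. Otherwise $q_j\le|k_2|<q_{j+1}$ for some $n<j<m$. As $j$ is not a Liouville index, $|k\cdot\omega|\ge1/(2q_{j+1})\ge1/(2|k_2|^{40})$.
\end{proof}

The first approximation says that, up to time $L$, the orbit of $x$ is almost closed, with period
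$$
P(x)=q\big(1+r(\theta(x))\big).
$$

\begin{lemma}\label{lem:periodic}
For $x\in\T^2$, $|v|\le L$ and $j\in\Z$ with $|j|q\le L$, we have
$$
|\varphi_{v+jP(x)}x-\varphi_vx|=o(1).
$$
Consequently, the sequence $(\AP(q_n,q_n^{12}))$, indexed by the Liouville indices, is rigid.
\end{lemma}

\begin{proof}
Let $u=jq$. In $\T^2$ we have $x+u\omega=x+(0,j\eps)$, which is within $o(1)$ of $x$. By \eqref{eq:time} and Lemma \ref{lem:split}, this point is reached at time
\begin{align*}
u+g(x+u\omega)-g(x)&+\int_0^ur(\theta(x)+\eps v')\,dv'+O(Lq_m^{-20})\\
&=jP(x)+O(|\eps|L)+O(|\eps|L^2)+O(Lq_m^{-20}).
\end{align*}
The three error terms tend to $0$, which settles the case $v=0$.

In general, apply this case to $x'=\varphi_vx$. Since $|\theta(x')-\theta(x)|\le C|\eps|L$, we have $|jP(x')-jP(x)|\le C|\eps|L^2=o(1)$, and the first assertion follows.

Finally, if $|j|\le q^{12}$, then $|j|q\le L$ and $|jP(x)-jq|\le Cq^{-7}$.
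\end{proof}

Points with different periods drift apart. Therefore a rigidity time, however large, must almost preserve the period.

\begin{lemma}\label{lem:shear}
For all large $n$ and every $t\in\R$,
$$
\mu\big\{x:|r(\theta(\varphi_tx))-r(\theta(x))|>|\eps|^{1/3}\big\}\le C\,d(t).
$$
\end{lemma}

\begin{proof}
Let $x$ belong to this set, and put $x'=\varphi_tx$ and $\Delta=P(x)-P(x')$. We have $q|\eps|^{1/3}<|\Delta|\le Cq^{-19}$. So there is an integer $j\ge1$ with $t_0/2\le j|\Delta|\le t_0$, and it satisfies $jq\le|\eps|^{-1/3}$. The time $t'=jP(x)=jP(x')+j\Delta$ lies in $[0,L/2]$. For $0\le v\le L/2$, Lemma \ref{lem:periodic} gives
$$
|\varphi_{v+t'}x-\varphi_vx|=o(1),\qquad |\varphi_{v+t'}x'-\varphi_{v+j\Delta}x'|=o(1).
$$
Set $f_x(v)=|\varphi_vx-\varphi_vx'|$. By \eqref{eq:move},
$$
f_x(v)+f_x(v+t')\ge|\varphi_{v+j\Delta}x'-\varphi_vx'|-o(1)\ge c_0/2 .
$$
Integrating over $[0,L/2]$, we see that the mean of $f_x$ on $[0,L]$ is at least $c_0/8$. This mean is defined for every $x\in\T^2$, and its integral with respect to $\mu$ is $d(t)$. We conclude by Markov's inequality.
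\end{proof}

The second approximation is linear and is valid for much longer. Let $R$ be the primitive of $r$ with zero mean, and set
$$
G=g+\eps^{-1}R\circ\theta,\qquad h(x)=x+G(x)\omega .
$$
Then $1+\omega\cdot\nabla G=\rho-\rho_*$, which is bounded below by a positive constant for large $n$. By Lemma \ref{lem:straight}, $h$ is a diffeomorphism that sends $(\rho-\rho_*)\,dx$ to $\Leb$, and
\begin{equation}\label{eq:lin}
|h(\varphi_tx)-h(x)-t\omega|\le C|t|q_m^{-20}.
\end{equation}
Moreover $\|\nabla G\|_\infty\le Cq+Cq_{n+1}q^{-19}=o(q_{n+1})$. The Jacobian of $h$ being bounded below, we obtain
\begin{equation}\label{eq:lip}
\operatorname{Lip}(h^{-1})=o(q_{n+1}).
\end{equation}
For $\tau\in\T^2$, let
$$
D(\tau)=\int_{\T^2}|h^{-1}(y+\tau)-h^{-1}(y)|\,dy .
$$
If $|t|\le q_m^{18}$ and $|\tau-t\omega|\le1/q_{n+1}$, then \eqref{eq:lin} and \eqref{eq:lip} show that $\varphi_tx$ is within $o(1)$ of $h^{-1}(h(x)+\tau)$. Hence
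\begin{equation}\label{eq:Dd}
D(\tau)=d(t)+o(1)\qquad\text{if }|t|\le q_m^{18}\text{ and }|\tau-t\omega|\le1/q_{n+1}.
\end{equation}

\subsection{Liouville case: the scales are rational}

\begin{theorem}\label{thm:rational}
If there are infinitely many Liouville indices, then $I(\varphi)\subset\Q^*$.
\end{theorem}

\begin{proof}
Let $s\in I(\varphi)$. By Lemmas \ref{lem:approx} and \ref{lem:periodic}, for each large Liouville index $n$ there is a rational number $s_n$, with reduced denominator $b_n$, such that
\begin{equation}\label{eq:sn}
b_n\le Cq_n,\qquad|s-s_n|\le Cq_n^{-13}.
\end{equation}
We will show that $s_m=s_n$ for all large $n$. The sequence $(s_n)$ is then eventually constant, and $s$ is rational.

We shall also use the scale $s^8$. Let $Q=b_m^8$ be the reduced denominator of $s_m^8$. We have $Q\le Cq_m^8$ and $|s^8-s_m^8|\le Cq_m^{-13}$.

\medskip

\textbf{Step 1. If $1\le P\le Cq_m$ and $(\AP(P,q_m^{12}))$ is rigid, then $Q\le CP$.}
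Here $P$ depends on $n$, and $n$ may be restricted to a subsequence. Lemma \ref{lem:approx}, applied to $s^8$, gives a fraction $a/b$ with $b\le CP$ and $|a/b-s_m^8|\le Cq_m^{-12}$. Since $bQ\le Cq_m^9$, the two fractions are equal for large $n$, and so $Q\le b$.

Taking $P=q_m$, we obtain in particular $Q\le Cq_m$.

\medskip

\textbf{Step 2. A group of order $Q$ acts almost trivially.}
Let $H$ be the subgroup of $\T^2$ generated by $Q^{-1}(q_m,p_m)$. It has order $Q$, and its elements are the points $\tau_i=is_m^8(q_m,p_m)$ with $0\le i<Q$. Consider the times $v_i=is^8q_m$. They belong to $s^8\AP(q_m,q_m^{12})$, so $d(v_i)=o(1)$ by Lemma \ref{lem:rigid}. Moreover
$$
v_i\omega-\tau_i=i(s^8-s_m^8)q_m\omega+is_m^8(0,\eps_m).
$$
As $i\le Cq_m$ and $|\eps_m|<q_m^{-40}$, we get
\begin{equation}\label{eq:vi}
d(v_i)=o(1),\qquad|v_i|\le Cq_m^2,\qquad|v_i\omega-\tau_i|\le Cq_m^{-11}.
\end{equation}
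By \eqref{eq:Dd}, it follows that $\sup_HD=o(1)$.

\medskip

\textbf{Step 3. We have $Q\le q_{n+1}^2$ for all large $n$.}
Suppose that $Q>q_{n+1}^2$ along a subsequence. Let $F:\T^2\to\mathbb{C}^2$ be the composition of $h^{-1}$ with the bi-Lipschitz embedding $x\mapsto(e(x_1),e(x_2))$. For every $\tau$,
\begin{equation}\label{eq:FD}
cD(\tau)\le\|F(\cdot+\tau)-F\|_2\le CD(\tau)^{1/2}.
\end{equation}
By \eqref{eq:lip} we have $\sum_k|k|^2|\hat F(k)|^2=o(q_{n+1}^2)$. The average of $\|F(\cdot+\tau)-F\|_2^2$ over $\tau\in H$ equals $2\sum_{k\notin H^\perp}|\hat F(k)|^2$, and tends to $0$ by Step 2. Thus, up to an error $o(1)$ in $L^2$, the function $F$ only involves frequencies $k\in H^\perp$ with $|k|\le q_{n+1}$.

The lattice $H^\perp$ has index $Q$ in $\Z^2$. The determinant of two such frequencies is a multiple of $Q$ of modulus at most $q_{n+1}^2$, so it vanishes. Therefore there is a nonzero $\kappa\in\Z^2$ such that, in $L^2$,
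\begin{equation}\label{eq:line}
F(y)=\sum_{|l|\le q_{n+1}}\hat F(l\kappa)\,e(l\kappa\cdot y)+o(1).
\end{equation}
Put $\lambda=|\kappa\cdot\omega|$. From \eqref{eq:move}, \eqref{eq:Dd}, \eqref{eq:FD} and \eqref{eq:line} we deduce
$$
c_0\le d(t_0)=D(t_0\omega)+o(1)\le C\lambda q_{n+1}+o(1).
$$
So the least multiple $P$ of $1/\lambda$ with $P\ge1$ satisfies $P\le Cq_{n+1}$. The sum in \eqref{eq:line} is invariant under the translation by $P\omega$. Hence $D(jP\omega)=o(1)$ uniformly in $j\in\Z$, and $(\AP(P,q_m^{12}))$ is rigid by \eqref{eq:Dd}. Step 1 now gives $Q\le Cq_{n+1}$, a contradiction.

\medskip

\textbf{Step 4. The subgroup $\theta(H)$ of $\T$ has order at least $cQ/q$.}
The kernel of $\theta$ is the circle $\{u(q_n,p_n):u\in\T\}$. If its intersection with $H$ has order $N$, then this intersection consists of the points $(j/N)(q_n,p_n)$. Suppose that $N\ge2q/t_0$, and choose $j$ such that $t=jq/N$ lies in $[t_0/2,t_0]$. The corresponding point of $H$ is $t\omega-(0,t\eps/q)$. Then \eqref{eq:Dd} and Step 2 give $d(t)=o(1)$, which contradicts \eqref{eq:move} for large $n$. So $N<2q/t_0$.

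\medskip

\textbf{Step 5. The period is almost constant.}
Let $\delta=q/Q+|\eps|^{1/3}$. We claim that there is a value $r_0$ of the function $r$ such that
\begin{equation}\label{eq:const}
\mu\{x:|r(\theta(x))-r_0|>C\delta\}=o(1).
\end{equation}
The function $\Theta=\theta\circ h=\theta+R\circ\theta+\eps g$ is uniformly distributed under $(\rho-\rho_*)\,dx$, a measure comparable to $\mu$. For large $n$, the map $\mathrm{id}+R$ is a diffeomorphism of $\T$ and $\tilde r=r\circ(\mathrm{id}+R)^{-1}$ is $1$-Lipschitz. Hence
$$
r(\theta(x))=\tilde r(\Theta(x))+O(q|\eps|).
$$
From \eqref{eq:lin}, \eqref{eq:vi} and $|w|\le2q_m$ we also have
$$
\Theta(\varphi_{v_i}x)=\Theta(x)+\theta(\tau_i)+O(q_m^{-10}).
$$
Both errors are $O(|\eps|^{1/3})$. Applying Lemma \ref{lem:shear} to the times $v_i$, we obtain
$$
\Leb\{u\in\T:|\tilde r(u+\beta)-\tilde r(u)|>C\delta\}=o(1)
$$
uniformly in $\beta\in\theta(H)$. By Step 4, every point of $\T$ is within $Cq/Q$ of $\theta(H)$. So the same estimate holds, with a larger $C$, uniformly in $\beta\in\T$. By Fubini's theorem there is $u_0$ such that $|\tilde r-\tilde r(u_0)|\le C\delta$ outside a set of measure $o(1)$. This proves \eqref{eq:const} with $r_0=\tilde r(u_0)$.

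\medskip

\textbf{Step 6. Conclusion.}
Suppose that $s_m\neq s_n$ along a subsequence. Then $|s_m-s_n|\ge1/(b_nb_m)$, whereas $b_nb_m|s-s_m|\le Cq_m^{-11}$. Therefore
\begin{equation}\label{eq:lower}
|s-s_n|\ge\frac{c}{qb_m}.
\end{equation}
Together with \eqref{eq:sn} and Step 3, this gives
$$
cq^{12}\le b_m\le q_{n+1}^{1/4},\qquad\text{and hence}\qquad\delta\le Cb_m^{-4/3}.
$$
Set $P=q(1+r_0)$ and $K=b_m^{6/5}$. Since $\frac65+\frac1{12}<\frac43$, we have $Kq=o(b_m^{4/3})$. Thus $Kq\le L$ and $Kq\delta=o(1)$. By \eqref{eq:const}, outside a set of measure $o(1)$ we have $|jP-jP(x)|=o(1)$ for all $|j|\le K$. Lemma \ref{lem:periodic} then shows that $(\AP(P,K))$ is rigid.

As $K/P\to\infty$, Lemma \ref{lem:approx} provides a fraction $a/b$ with $b\le Cq$ and
$$
|s-a/b|\le\frac{C}{qb_m^{6/5}}.
$$
The fractions $a/b$ and $s_n$ have denominators $O(q)$ and are both within $o(q^{-2})$ of $s$, so they are equal. Since $b_m\to\infty$, this contradicts \eqref{eq:lower}.
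\end{proof}

With Proposition \ref{prop:linear}, we deduce the following result.

\begin{corollary}\label{cor:irrational}
A smooth torus flow has an irrational scale if and only if it is $C^\infty$ conjugate to a linear flow with quadratic slope. In particular, all scales of a weakly mixing smooth torus flow are rational.
\end{corollary}

In the proof of Theorem \ref{thm:rational}, the hypothesis $s\in I(\varphi)$ enters only through Lemma \ref{lem:rigid}. The theorem therefore remains true for every $s$ such that $(\varphi_{st})$ is spectrally isomorphic to $\varphi$, or is a factor of $\varphi$.

\section{Weakly mixing examples on solenoids}\label{sec:solenoid}

We fix a subgroup $\Gamma$ of $\Q^*$. The notation of Section \ref{sec:cases} is no longer in force. Our examples are inverse limits of circle flows, in which the speed at each level depends slightly on whether the next coordinate lies in a given set. This set will be almost invariant under $\Gamma$, and far from invariant under the other rational slopes.

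\subsection{Almost invariant sets}

\begin{lemma}\label{lem:sets}
For every $n\ge1$ there is a finite union $A_n\subset\T$ of intervals with rational endpoints such that $1/25\le\Leb(A_n)\le1/2$ and, for all integers $p,q$ with $1\le|p|\le n$ and $1\le q\le n$:
\begin{enumerate}
\item\label{it:in} if $p/q\in\Gamma$, then $\Leb\{u:1_{A_n}(pu)\neq1_{A_n}(qu)\}\le2^{-n}$;
\item\label{it:out} if $p/q\notin\Gamma$, then $\Leb\{u:1_{A_n}(pu+a)\neq1_{A_n}(qu)\}\ge1/30$ for every $a\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a F{\o}lner set of the abelian group $\Gamma$ and multiply it by a common denominator. We obtain a finite nonempty set $\Phi$ of nonzero integers such that $|p\Phi\,\triangle\,q\Phi|\le2^{-n}|\Phi|$ in case \eqref{it:in}. Since $\Phi$ lies in one coset of $\Gamma$, the sets $p\Phi$ and $q\Phi$ are disjoint in case \eqref{it:out}.

Put $\eta=1/(20|\Phi|)$ and $\Phi'=\bigcup_{1\le|p|\le n}p\Phi$. We claim that some finite union $J$ of intervals with rational endpoints satisfies $0.9\eta\le\Leb(J)\le1.1\eta$ and
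\begin{equation}\label{eq:pair}
\Leb\{u:ku+a\in J,\ k'u\in J\}\le2\eta^2
\end{equation}
for all distinct $k,k'\in\Phi'$ and all $a\in\T$.

Cut $\T$ into $M$ equal cells and put each of them in $J$, independently, with probability $\eta$. Let $Y$ be the left-hand side of \eqref{eq:pair}. The points $ku+a$ and $k'u$ lie in the same cell on a set of measure at most $2/M$, so $\mathbb{E}Y\le\eta^2+2/M$. Changing one cell changes $Y$ by at most $2/M$. By the bounded differences inequality \cite{McD},
$$
\mathbb{P}\big(Y>\mathbb{E}Y+\eta^2/2\big)\le\exp(-\eta^4M/8).
$$
Hence, with probability tending to $1$ as $M\to\infty$, we have $Y\le\frac32\eta^2+2/M$ for all distinct $k,k'\in\Phi'$ and all $a\in M^{-2}\Z/\Z$. As $Y$ is a $2M$-Lipschitz function of $a$, this gives \eqref{eq:pair} for large $M$. The estimate on $\Leb(J)$ follows from the law of large numbers, and the claim is proved.

Let $A_n=\{u:ku\in J\text{ for some }k\in\Phi\}$. By inclusion and exclusion,
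$$
1/25\le0.9\eta|\Phi|-\eta^2|\Phi|^2\le\Leb(A_n)\le1.1\eta|\Phi|\le1/2 .
$$
In case \eqref{it:in}, the two indicator functions agree unless $ku\in J$ for some $k\in p\Phi\,\triangle\,q\Phi$, and this has measure at most $2^{-n}$. In case \eqref{it:out}, \eqref{eq:pair} shows that they are both equal to $1$ on a set of measure at most $2\eta^2|\Phi|^2=1/200$. So they differ on a set of measure at least $1/25-1/200>1/30$.
\end{proof}

\subsection{The flows}

After changing finitely many points, $A_n$ is a union of cells $[i/M_n,(i+1)/M_n)$ for some integer $M_n$. Let $D_n=n!\,M_n$. Given positive integers $N_1,N_2,\dots$, we set $P_1=1$ and $P_{n+1}=N_nP_n$. We say that $(N_n)$ is \emph{admissible} if
$$
N_n\text{ is a multiple of }2^n\,n!\,D_nP_n\text{ for every }n .
$$
Fix such a sequence, and let $\delta_n=\prod_{j\ge n}(1+D_j/N_j)-1$. Then $1+\delta_n\le3$ and $P_n\delta_n\to0$.

Put $\ell_n(u)=N_n+D_n1_{A_n}(u)$. If $\gamma\in\Q^*$ has denominator at most $n$, then $\gamma\ell_n(u)$ is a nonzero integer multiple of $M_n$, and we define
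$$
\beta_n^\gamma:\T\to\T,\qquad\beta_n^\gamma(u)=\big(\gamma\ell_n(u)\big)\,u .
$$
This map wraps each cell linearly a whole number of times around the circle, from $0$ to $0$. So it is continuous and preserves $\Leb$. We write $\beta_n=\beta_n^1$ and, for $j\le n$, $\beta_{j,n}=\beta_j\circ\dots\circ\beta_{n-1}$. The slopes of $\beta_{j,n}$ lie between $P_n/P_j$ and $(1+\delta_j)P_n/P_j$.

Consider the compact space
$$
\Omega=\{z=(z_n)_{n\ge1}: z_n\in\T,\ z_n=\beta_n(z_{n+1})\text{ for all }n\}
$$
with the distance $d_\Omega(z,z')=\sum_j2^{-j}|z_j-z'_j|$. Let $\nu$ be the unique probability measure on $\Omega$ under which every $z_n$ is uniformly distributed. The bound on the slopes gives
\begin{equation}\label{eq:dist}
d_\Omega(z,z')\le3P_n|z_n-z'_n|+2^{-n}.
\end{equation}
In particular, $z=z'$ as soon as $P_n|z_n-z'_n|\to0$.

\begin{proposition}\label{prop:flow}
There is a continuous flow $T$ on $\Omega$ such that
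\begin{equation}\label{eq:T}
(T_tz)_n=z_n+\tau_n(t,z)/P_n,
\end{equation}
where $\tau_n(0,z)=0$ and the difference quotients of $\tau_n(\cdot,z):\R\to\R$ lie in $[1,1+\delta_n]$. It preserves $\nu$ and is ergodic. For $t\ne0$, the map $T_t$ has no fixed point.
\end{proposition}

\begin{proof}
Fix $z$. For $k\ge n$, write $\beta_{n,k}(z_k+t/P_k)=z_n+\tau_{n,k}(t)/P_n$, where $\tau_{n,k}$ is continuous and vanishes at $0$. This function is piecewise linear with slopes in $[1,1+\delta_n]$. For $k'\ge k$ we have $\tau_{n,k'}=\tau_{n,k}\circ\tau_{k,k'}$ and $|\tau_{k,k'}(t)-t|\le\delta_k|t|$. Hence $\tau_{n,k}(t)$ converges as $k\to\infty$, uniformly in $z$ and for bounded $t$. Let $\tau_n(t,z)$ be the limit.

Formula \eqref{eq:T} then reads $(T_tz)_n=\lim_k\beta_{n,k}(z_k+t/P_k)$. It defines a continuous map $\R\times\Omega\to\Omega$, and each $T_t$ preserves $\nu$. The $n$th coordinates of $T_tT_{t'}z$ and $T_{t+t'}z$ differ by $o(1/P_n)$, so these points coincide by \eqref{eq:dist}. If $t\neq0$, then $0<|\tau_n(t,z)|<P_n$ for large $n$, so $T_tz\neq z$.

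Let $f$ be a continuous function of $z_j$. It is also a function of $z_n$ for every $n\ge j$, and the change of variable $u=\tau_n(t,z)/P_n$ gives
$$
\frac1{P_n}\int_0^{P_n}f(T_tz)\,dt=\int f\,d\nu+O(\delta_n\|f\|_\infty)
$$
uniformly in $z$. Such functions are dense in $C(\Omega)$, so $T$ is uniquely ergodic.
\end{proof}

The sets $A_n$ can be recovered from the flow at the times $t_n=N_n/D_n$. We write $\chi_n(z)=1_{A_n}(z_{n+1})$.

\begin{lemma}\label{lem:limit}
Let $\sigma\in\Q$, and let $f$ be a measurable map from $\Omega$ to a compact metric space. Then the distance between $f(T_{\sigma t_n}z)$ and $f(T_{\sigma\chi_n(z)}z)$ tends to $0$ in measure.
\end{lemma}

\begin{proof}
Let $t=\sigma t_n$ and $t'=\tau_{n+1}(t,z)$. As $t_n\le P_{n+1}$, we have $t'=t+o(1)$. Moreover
$$
|t'|/P_{n+1}\le3|\sigma|/(D_nP_n)=o(1/M_n).
$$
So, outside a set of measure $o(1)$, the arc from $z_{n+1}$ to $z_{n+1}+t'/P_{n+1}$ stays in one cell. For such $z$,
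$$
(T_tz)_n=z_n+\frac{(N_n+D_n\chi_n(z))\,t'}{P_{n+1}}=z_n+\frac{t+\sigma\chi_n(z)+o(1)}{P_n}.
$$
By admissibility, $t/P_n$ is an integer for large $n$. Hence \eqref{eq:dist} and \eqref{eq:T} give $d_\Omega(T_tz,T_{\sigma\chi_n(z)}z)=o(1)$.

Under $\nu$, the laws of these two points are bounded by $2\nu$. The result for $f$ thus follows from Lusin's theorem.
\end{proof}

\begin{proposition}\label{prop:wm}
The flow $T$ is weakly mixing.
\end{proposition}

\begin{proof}
Let $f$ be an eigenfunction, with $f\circ T_t=e(\lambda t)f$. By ergodicity we may assume $|f|=1$. For $\sigma\in\Q$, Lemma \ref{lem:limit} shows that $e(\lambda\sigma t_n)-e(\lambda\sigma\chi_n)\to0$ in measure. The function $\chi_n$ takes each of the values $0$ and $1$ with probability at least $1/25$. Hence $e(\lambda\sigma)=1$ for every rational $\sigma$, and $\lambda=0$.
\end{proof}

\subsection{Their scales}

\begin{proposition}\label{prop:scales}
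We have $I(T)\cap\Q^*=\Gamma$.
\end{proposition}

Limits of time maps are also used to exclude scales in \cite{FL,FKL}. Here they show that an isomorphism has to preserve the functions $\chi_n$ asymptotically.

\begin{proof}
\textbf{The elements of $\Gamma$ are scales.}
Let $\gamma=p/q\in\Gamma$ with $q\ge1$. For $n\ge\max(|p|,q)$, set
$$
y_n=\beta_n^\gamma(z_{n+1}),\qquad v_n=\beta_{n+1}^{1/q}(z_{n+2}).
$$
These variables are uniformly distributed, and we have $z_{n+1}=qv_n$ and $y_{n+1}=pv_n$. By Lemma \ref{lem:sets}\eqref{it:in} and the Borel--Cantelli lemma, for almost every $z$ we have $\ell_n(y_{n+1})=\ell_n(z_{n+1})$ for all large $n$. Consequently, for every $\gamma'\in\Q^*$ and all large $n$,
\begin{equation}\label{eq:comp}
\beta_n^{\gamma'}(y_{n+1})=\big(\gamma'\ell_n(z_{n+1})\,p\big)\,v_n=\beta_n^{\gamma'\gamma}(z_{n+1}).
\end{equation}
For $\gamma'=1$, this says that $\beta_n(y_{n+1})=y_n$. So there is a unique point $S_\gamma z\in\Omega$ with $(S_\gamma z)_n=y_n$ for all large $n$. Each of its coordinates $(S_\gamma z)_j=\lim_n\beta_{j,n}(y_n)$ is uniformly distributed, hence $S_\gamma$ preserves $\nu$.

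Formula \eqref{eq:comp} also gives $S_{\gamma'}S_\gamma=S_{\gamma'\gamma}$ almost everywhere for $\gamma,\gamma'\in\Gamma$. Since $S_1$ is the identity, $S_\gamma$ is invertible.

Fix $t$. The slopes of $\beta_n^\gamma$ are $\gamma N_n(1+o(1))$. So, for almost every $z$,
$$
(S_\gamma T_tz)_n=\beta_n^\gamma\Big(z_{n+1}+\frac{t+o(1)}{P_{n+1}}\Big)=y_n+\frac{\gamma t+o(1)}{P_n}.
$$
The $n$th coordinate of $T_{\gamma t}S_\gamma z$ has the same expansion. By \eqref{eq:dist}, $S_\gamma T_tz=T_{\gamma t}S_\gamma z$.

\medskip

\textbf{There is no other rational scale.}
Let $s=p/q\in I(T)$ with $q\ge1$, and let $S$ be a corresponding isomorphism. Lemma \ref{lem:limit}, with $f=S$ and $\sigma=1$, shows that $T_{st_n}Sz$ is close in measure to $T_{s\chi_n(z)}Sz$. With $f$ the identity and $\sigma=s$, it shows that $T_{st_n}Sz$ is close in measure to $T_{s\chi_n(Sz)}Sz$. Since $T_s$ has no fixed point, $\inf_yd_\Omega(y,T_sy)>0$. It follows that
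$$
\nu\{z:\chi_n(Sz)\neq\chi_n(z)\}=o(1).
$$
By invariance, the set where $\chi_n(T_{st}Sz)\neq\chi_n(T_tz)$ has this same measure for every $t$. Take $t=qP_{n+1}v$ with $v\in[0,1]$. By \eqref{eq:T},
$$
(T_tz)_{n+1}=z_{n+1}+qv+O(\delta_{n+1}),\qquad
(T_{st}Sz)_{n+1}=(Sz)_{n+1}+pv+O(\delta_{n+1}).
$$
The variables $z_{n+1}$ and $(Sz)_{n+1}$ are uniformly distributed, and $\delta_{n+1}=o(1/M_n)$. Therefore
$$
\nu\big\{z:1_{A_n}((Sz)_{n+1}+pv)\neq1_{A_n}(z_{n+1}+qv)\big\}=o(1)
$$
uniformly in $v$. By Fubini's theorem, for some $z$ the two functions of $v$ differ on a set of measure $o(1)$. After a translation of the variable $v$, we find $a_n\in\T$ such that
$$
\Leb\{u:1_{A_n}(pu+a_n)\neq1_{A_n}(qu)\}\to0 .
$$
Lemma \ref{lem:sets}\eqref{it:out} implies that $s\in\Gamma$.
\end{proof}

\section{Solenoidal flows as analytic flows on the torus}\label{sec:analytic}

Linear flows on solenoids were realized analytically by Gu\'enais and Parreau \cite{GP}. To realize the flows of the previous section, we use successive conjugations of periodic flows, following \cite{AK}.

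\begin{proposition}\label{prop:analytic}
There are an admissible sequence $(N_n)$ and a nowhere vanishing, divergence free, real-analytic vector field on $\T^2$ whose flow, with the measure $\Leb$, is isomorphic to $(\Omega,\nu,T)$.
\end{proposition}

\begin{proof}
\textbf{The coordinates.}
We will choose real trigonometric polynomials $\psi_n$ together with the integers $N_n$. They define maps $u_n:\T^2\to\T$ by $(u_1(x),u_2(x))=x$ and
\begin{equation}\label{eq:rec}
u_{n+2}=N_nu_{n+1}+\psi_n(u_{n+1})-u_n .
\end{equation}
Each pair $(u_n,u_{n+1})$ is an area preserving diffeomorphism of $\T^2$, whose inverse we denote by $W_n$. Both maps extend holomorphically to $\mathbb{C}^2/\Z^2$, and they depend only on the choices of index less than $n$.

Let $X_n$ be the vector field equal to $(1/P_n,0)$ in the coordinates $(u_n,u_{n+1})$. It is divergence free. By \eqref{eq:rec}, in the same coordinates,
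\begin{equation}\label{eq:diff}
X_{n+1}-X_n=\frac1{N_nP_n}\big(\psi_n'(u_{n+1}),1\big).
\end{equation}

\medskip

\textbf{The choice of the parameters.}
Set $N_0=1$, and suppose that the choices of index less than $n$ have been made. The map $B_n(u)=D_n1_{A_n}(u)\,u$ from $\T$ to $\T$ is $D_n$-Lipschitz, and $\beta_n(u)=N_nu+B_n(u)$. By density of the trigonometric polynomials in $L^2$, we can choose $\psi_n$ such that, in $\T$,
\begin{equation}\label{eq:psi}
\big|\psi_n(u)-\{u\}/N_{n-1}-B_n(u)\big|\le2^{-n}/P_n
\end{equation}
outside a set of measure $2^{-n}$. This choice does not involve $N_n$.

In view of \eqref{eq:diff}, we can then take for $N_n$ a multiple of $2^nn!D_nP_n$ so large that:
\begin{enumerate}
\item[(i)] $|X_{n+1}-X_n|\le4^{-n}$ on the complex domain $|\operatorname{Im}x|\le n$;
\item[(ii)] for $j\le n$, the derivative of $u_j$ along $X_{n+1}-X_n$ is bounded by $2^{-n}/P_n$ on $\T^2$;
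\item[(iii)] $\operatorname{Lip}(W_n)\,(1+\|\psi_n'\|_\infty)\le2^{-n}N_n$.
\end{enumerate}
By (i), the fields $X_n$ converge to a divergence free real-analytic field $X$. All of them are within $1/3$ of $X_1=(1,0)$ on $\T^2$, so $X$ does not vanish. Let $\varphi$ be its flow. By (ii), for each fixed $t$ and uniformly in $x$,
\begin{equation}\label{eq:u}
u_n(\varphi_tx)=u_n(x)+\frac{t+o(1)}{P_n}.
\end{equation}

\medskip

\textbf{The map to $\Omega$.}
Let $\xi_n=u_n-\{u_{n+1}\}/N_{n-1}$. This function is uniformly distributed in $\T$. By \eqref{eq:rec},
\begin{equation}\label{eq:xi}
N_n\xi_{n+1}=u_n-\psi_n(u_{n+1}),\qquad|\xi_{n+1}-u_{n+1}|\le1/N_n .
\end{equation}
Hence
$$
\xi_n-\beta_n(\xi_{n+1})=\psi_n(u_{n+1})-\{u_{n+1}\}/N_{n-1}-B_n(\xi_{n+1}).
$$
From \eqref{eq:psi} and the Borel--Cantelli lemma, for every $x$ in a Borel set $E$ of full measure and all large $n$,
$$
|\xi_n-\beta_n(\xi_{n+1})|\le2^{-n}/P_n+D_n/N_n\le2^{1-n}/P_n .
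$$
The map $\beta_{j,n}$ is $(3P_n/P_j)$-Lipschitz. So the limits $\zeta_j=\lim_n\beta_{j,n}(\xi_n)$ exist on $E$, and satisfy there
\begin{equation}\label{eq:zeta}
P_n|\zeta_n-\xi_n|\to0 .
\end{equation}
We have $\zeta_n=\beta_n(\zeta_{n+1})$, and each $\zeta_n$ is uniformly distributed. Thus $Z=(\zeta_n)$ is a Borel map from $E$ to $\Omega$ that sends $\Leb$ to $\nu$.

\medskip

\textbf{$Z$ is equivariant.}
Fix $t$. By the Borel--Cantelli lemma, for almost every $x$ we have $|u_{n+1}(x)|>(|t|+1)/P_{n+1}$ for all large $n$. Then \eqref{eq:u} shows that $\{u_{n+1}\}$ changes by $O(1/P_{n+1})$ between $x$ and $\varphi_tx$. Using \eqref{eq:u} again, together with \eqref{eq:zeta}, we get
$$
\zeta_n(\varphi_tx)=\zeta_n(x)+\frac{t+o(1)}{P_n}
$$
almost everywhere. By \eqref{eq:dist} and \eqref{eq:T}, $Z(\varphi_tx)=T_tZ(x)$.

\medskip

\textbf{$Z$ is injective.}
Let $x,x'\in E$ satisfy $Z(x)=Z(x')$. By \eqref{eq:zeta}, there are real numbers $v_n\to0$ such that $\xi_{n+1}(x')=\xi_{n+1}(x)+v_n/P_{n+1}$. For large $n$, \eqref{eq:xi} gives
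$$
|u_{n+1}(x')-u_{n+1}(x)|\le\frac3{N_n},\qquad
\Big|u_n(x')-u_n(x)-\frac{v_n}{P_n}\Big|\le\frac{3\|\psi_n'\|_\infty}{N_n}.
$$
By (iii), the point $x'$ is within $3\cdot2^{-n}$ of the image of $x$ under the flow of $X_n$ at time $v_n$. As $|X_n|\le2$, we obtain $|x'-x|\le2|v_n|+3\cdot2^{-n}$, and so $x=x'$.

An injective measure preserving Borel map between standard probability spaces is an isomorphism. This completes the proof.
\end{proof}

\begin{theorem}\label{thm:realization}
For every subgroup $\Gamma$ of $\Q^*$ there is a weakly mixing, area preserving, real-analytic flow $\varphi$ without fixed points on $\T^2$ such that $I(\varphi)=\Gamma$.
\end{theorem}

\begin{proof}
Take the flow given by Proposition \ref{prop:analytic}. It is weakly mixing by Proposition \ref{prop:wm}. Its rational scales are the elements of $\Gamma$ by Proposition \ref{prop:scales}, and it has no irrational scale by Corollary \ref{cor:irrational}.
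\end{proof}

For $\Gamma=\{1\}$, the rescalings of $\varphi$ are pairwise non-isomorphic. For $\Gamma=\Q^*$, the map $\varphi_1$ is a weakly mixing, area preserving, real-analytic diffeomorphism of $\T^2$ that is measurably conjugate to each of its nonzero powers.

\begin{corollary}\label{cor:class}
A subgroup of $\R^*$ is the group of scales of a smooth torus flow if and only if it is contained in $\Q^*$ or is the unit group of an order in a real quadratic field. It is the group of scales of a weakly mixing smooth torus flow if and only if it is contained in $\Q^*$. Both statements also hold for real-analytic flows.
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:linear} and Theorem \ref{thm:rational}. The subgroups of $\Q^*$ are realized by Theorem \ref{thm:realization}. An order in a real quadratic field has the form $\Z+\alpha\Z$, and its unit group is the group of scales of the linear flow with slope $\alpha$.
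\end{proof}

\end{document}
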